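\documentclass[11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amssymb}
\usepackage[final]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newenvironment{proofclaim}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}

\allowdisplaybreaks

\title{Classification of nodal solutions for the Choquard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

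\keywords{Choquard equation; Riesz potential; sign-changing solution; odd symmetry; uniqueness; nondegeneracy; mass transport.}
\subjclass[2020]{35J91 (35A02, 35B06, 35J20)}

\begin{document}

\begin{abstract}
We classify solutions of the Choquard equation
\[
 -\Delta u + u = \bigl(I_\alpha \ast \abs{u}^p\bigr) \abs{u}^{p - 2} u \quad \text{in \(\R^N\)}
\]
by their number of zeros. When \(N = 1\), for every \(\alpha \in (0, 1)\) and every \(p \ge 2\), there is up to sign and translation exactly one finite action solution with \(k\) zeros, and it is even or odd. In particular the least action nodal solution is unique and odd, which answers on the line a question of Ghimenti and Van Schaftingen. When \(N \ge 2\), there is up to sign exactly one radial solution with \(k\) nodes for \(2 \le p \le \frac{N + \alpha + 2}{N}\), and also for a range of mass-supercritical exponents in dimensions three and four. In the corresponding class of functions, these solutions are nondegenerate and have Morse index \(k + 1\). The proofs rest on a convex--concave structure of the action under transport of mass.
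\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is concerned with the sign-changing solutions of the Choquard equation
\begin{equation}
\label{eqC}
\tag{$\mathcal{C}$}
 -\Delta u + u = \bigl(I_\alpha \ast \abs{u}^p\bigr) \abs{u}^{p - 2} u \quad\text{in \(\R^N\)}.
\end{equation}
Here \(N \ge 1\), \(\alpha \in (0, N)\), and \(I_\alpha (x) = A_\alpha \abs{x}^{\alpha - N}\) is the Riesz potential, normalized so that \(I_{\alpha/2} \ast I_{\alpha/2} = I_\alpha\). By a solution we mean a real-valued critical point in \(H^1 (\R^N)\) of the action
\[
 \cA (u) = \frac{1}{2} \norm{u}^2 - \frac{1}{2p} \cD (u),
\]
where
\[
 \norm{u}^2 = \int_{\R^N} \abs{\nabla u}^2 + \abs{u}^2
 \qquad\text{and}\qquad
 \cD (u) = \int_{\R^N} \bigl(I_\alpha \ast \abs{u}^p\bigr) \abs{u}^p .
\]
Groundstates exist for
\begin{equation}
\label{eqSubcritical}
 \frac{N - 2}{N + \alpha} < \frac{1}{p} < \frac{N}{N + \alpha}
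\end{equation}
\cite{Lieb,Lions,MVS}. Their uniqueness goes back to Lieb when \(N = 3\) and \(\alpha = p = 2\). Fan, Li and Zhang \cite{FLZ} have recently proved the uniqueness and nondegeneracy of positive solutions for all \(p \ge 2\) in this range; see also Xia, Zhang and Zhang \cite{XZZ}.

Much less is known about nodal solutions. Ghimenti and Van Schaftingen \cite{GVS} considered the infimum \(c_{\mathrm{odd}}\) of \(\cA\) over the functions \(u \ne 0\) that are odd in \(x_N\) and satisfy \(\cA' (u) [u] = 0\), and the infimum \(c_{\mathrm{nod}} \le c_{\mathrm{odd}}\) of \(\cA\) over the functions such that \(u^\pm \ne 0\) and \(\cA' (u) [u^\pm] = 0\). They proved that \(c_{\mathrm{odd}}\) is the action of an odd solution and that, if \(p > 2\), \(c_{\mathrm{nod}}\) is the action of a sign-changing solution. The second result also holds for \(p = 2\) \cite{GMVS}. They asked whether the least action nodal solutions are odd. Ruiz and Van Schaftingen \cite{RVS} showed that this is so when \(\alpha\) is close to \(0\), and when \(p > 2\) and \(\alpha\) is close to \(N\).

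In dimension one we determine all the solutions of \eqref{eqC}, with no assumption on their symmetry or their action.

\begin{theorem}
\label{theoremLine}
If \(N = 1\) and \(p \ge 2\), then for every \(k \in \N = \{0, 1, \dotsc\}\) the equation \eqref{eqC} has a solution \(u_k\) with exactly \(k\) zeros such that \(u_k (-x) = (-1)^k u_k (x)\). Every nontrivial solution is of the form \(\pm u_k (\cdot - a)\) with \(k \in \N\) and \(a \in \R\). Moreover, the sequence \((\cA (u_k))_{k \in \N}\) is strictly increasing.
\end{theorem}

This settles the question of \cite{GVS} on the line for every \(\alpha \in (0, 1)\).

\begin{theorem}
\label{theoremOdd}
If \(N = 1\) and \(p \ge 2\), then \(c_{\mathrm{nod}} = c_{\mathrm{odd}} = \cA (u_1)\), and the solutions at this level are the functions \(\pm u_1 (\cdot - a)\), \(a \in \R\).
\end{theorem}

In higher dimensions the same classification holds among radial solutions.

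\begin{theorem}
\label{theoremRadial}
Let \(N \ge 2\) and \(p \ge 2\). Assume that either
\begin{equation}
\label{eqRangeA}
 p \le \frac{N + \alpha + 2}{N},
\end{equation}
or
\begin{equation}
\label{eqRangeB}
 N \in \{3, 4\}, \qquad \alpha \ge 2 \qquad\text{and}\qquad p \le \frac{2N}{2N - \alpha - 2}.
\end{equation}
Then for every \(k \in \N\) the equation \eqref{eqC} has a radial solution \(u_k\) whose profile has exactly \(k\) zeros, and every nontrivial radial solution is one of the functions \(\pm u_k\). Moreover, the sequence \((\cA (u_k))_{k \in \N}\) is strictly increasing.
\end{theorem}

The condition \eqref{eqRangeA} says that \(p\) is mass-subcritical or mass-critical. The condition \eqref{eqRangeB} includes mass-supercritical exponents: for the Newtonian potential in \(\R^3\) it reads \(2 \le p \le 3\), the mass-critical exponent being \(7/3\).

We set \(\cH = H^1 (\R)\) if \(N = 1\) and \(\cH = H^1_{\mathrm{rad}} (\R^N)\) if \(N \ge 2\).

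\begin{theorem}
\label{theoremMorse}
Under the assumptions of theorem~\ref{theoremLine} or of theorem~\ref{theoremRadial}, the quadratic form \(\cA'' (u_k)\) has Morse index \(k + 1\) on \(\cH\). Its kernel in \(\cH\) is \(\R u_k'\) if \(N = 1\) and is trivial if \(N \ge 2\).
\end{theorem}

For \(k = 0\) these statements are contained in \cite{FLZ}. The main new points are the uniqueness, symmetry and nondegeneracy for \(k \ge 1\). The existence of radial solutions with a prescribed number of nodes was known in several ranges of the parameters \cite{TodMoroz,HYY,GuiGuo}; we give a proof that covers all our cases. On the line, with the different kernel \(-\abs{x}\), the problem reduces to a system of ordinary differential equations, whose positive and odd solutions were studied in \cite{ChoquardStubbe}. For a general Riesz potential there is no such reduction, and shooting methods are not available.

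The proofs compare two solutions through the monotone map that transports \(\abs{u}^q\) onto \(\abs{v}^q\), where \(q\) is either \(2\) or \(p\). We show that every solution \emph{minimizes} the action among the functions with the same number of zeros and the same mass in each nodal domain (proposition~\ref{propositionComparison}). On the other hand, a solution \emph{maximizes} the action when only the amplitudes of its nodal components vary. These two properties together leave room for only one solution.

The concavity with respect to the amplitudes comes from \cite{GVS}. Monotone transport and Jensen's inequality were used to prove the uniqueness of nonnegative steady states of aggregation--diffusion equations in \cite{CHMV,CCH}, and a nonlinear interpolation was used for the same purpose in \cite{DYY}. When \(N = 1\) and \(q = 2\), our formula for the Dirichlet integral is a case of Kolesnikov's identity for the Fisher information \cite{Kolesnikov}. The function \(P\) below is a Poho\v{z}aev function of the type studied in \cite{ShiojiWatanabe}. The construction of nodal solutions by optimizing an eigenvalue is inspired by \cite{AmmannHumbert}.

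We do not prove that least action nodal solutions are odd when \(N \ge 2\). We also leave open the radial problem for the exponents not covered by theorem~\ref{theoremRadial}, and the case \(p < 2\).

\bigbreak

It is instructive to compare with the nonlinear Schr\"odinger equation \(-\Delta u + u = \abs{u}^{2p - 2} u\). For this local equation, the uniqueness of the radial solution with \(k\) nodes was conjectured by Berestycki and Lions \cite{BL} and proved for \(N \ge 3\) by Tang \cite{Tang}. Theorem~\ref{theoremRadial} is a nonlocal counterpart of that result. Theorem~\ref{theoremLine} has no local counterpart, since on the line the local equation has no sign-changing solution in \(H^1 (\R)\).

\section{Minimality at fixed nodal masses}

From now on the assumptions of theorem~\ref{theoremLine} or of theorem~\ref{theoremRadial} are in force; they imply \eqref{eqSubcritical}. We put \(\mu = N - \alpha\). We identify a function of \(\cH\) with its profile on the interval \(\Sigma\), where \(\Sigma = \R\) and \(\omega = 1\) if \(N = 1\), and \(\Sigma = (0, \infty)\) and \(\omega = \abs{\mathbb{S}^{N - 1}}\) if \(N \ge 2\). Thus \(\int_{\R^N} f = \omega \int_\Sigma f (r) r^{N - 1} \dif r\).

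We distinguish two cases, which together cover our assumptions.
\begin{itemize}
\item[(L)] Either \(N = 1\), and we set \(q = p\); or \(N \in \{2, 3\}\) and \eqref{eqRangeA} holds, and we set \(q = 2\).
\item[(H)] Either \(N \ge 4\) and \eqref{eqRangeA} holds, or \eqref{eqRangeB} holds. We set \(q = p\).
\end{itemize}
We define
\[
 \beta = \frac{1}{q}, \qquad \theta = 1 + 2\beta, \qquad b = 1 - 2 \beta \ge 0, \qquad
 \sigma = \frac{2N - q (N - 2)}{q + 2}.
\]
In case (L) we have \(\sigma = 1\) and
\begin{equation}
\label{eqDegreeL}
 \mu + 2 N \Bigl(\frac{p}{q} - 1\Bigr) \le \theta .
\end{equation}
In case (H) we have \(\sigma \theta = 2 - N (p - 2)/p\). Since \eqref{eqRangeA} means that \(\mu \le 2 - N (p - 2)\), we have in that case
\begin{equation}
\label{eqDegreeH}
 \alpha \ge 2, \qquad 0 < \sigma \le 1 \qquad \text{and} \qquad \mu \le \sigma \theta \le 2 \sigma.
\end{equation}

\subsection{Admissible functions and transport}

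We call \(v \in \cH\) \emph{admissible} if its profile has the following properties:
\begin{itemize}
\item it is continuous and has finitely many zeros;
\item it is of class \(C^2\) on the closure of each nodal interval, and its one-sided derivatives at the zeros do not vanish;
\item \(v (0) \ne 0 = v' (0)\) if \(N \ge 2\);
\item \(v' (r)/v (r) \to \mp 1\) as \(r \to \pm \infty\) in \(\Sigma\).
\end{itemize}
If \(v\) has \(k\) zeros, we denote by \(v^{(0)}, \dotsc, v^{(k)}\) its restrictions to the successive nodal intervals, extended by \(0\). The numbers \(\int_{\R^N} \abs{v^{(j)}}^q\) are its \emph{nodal masses}.

\begin{lemma}
\label{lemmaSolutions}
Every solution \(u \in \cH \setminus \{0\}\) is of class \(C^2\) and is admissible. The potential \(V = I_\alpha \ast \abs{u}^p\) is of class \(C^1\), the functions \(V\) and \(\nabla V\) are bounded, and \(V\) vanishes at infinity.
\end{lemma}

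\begin{proof}
By \cite[proposition 4.1]{MVS}, under \eqref{eqSubcritical} every solution belongs to \(L^1 \cap C^2\) and to \(W^{2, t} (\R^N)\) for each \(t \in (1, \infty)\). Hence \(\abs{u}^p\) and its gradient are integrable and bounded, which gives the properties of \(V\). The profile solves the linear equation
\[
 u'' + \frac{N - 1}{r} u' = (1 - W) u, \qquad W = V \abs{u}^{p - 2},
\]
where \(W\) is continuous and vanishes at infinity. Its zeros are thus simple, and \(u (0) \ne 0\) if \(N \ge 2\). As \(u\) vanishes at infinity, the maximum principle excludes zeros on any half-line where \(W < 1\).

For large \(r\), the function \(z = u'/u\) solves \(z' = 1 - W - z^2 - (N - 1) z/r\). Let \(\delta \in (0, 1)\). If \(z \le -1 - \delta\) at some sufficiently large point, then \(z\) blows up. If \(z \ge -1 + \delta\) at some sufficiently large point, then \(z\) eventually stays above \(1 - \delta\), and \(\abs{u}\) grows. Both are impossible, so \(z \to -1\). When \(N = 1\) the same argument applies at \(-\infty\).
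\end{proof}

In the rest of this section \(u \in \cH \setminus \{0\}\) is a solution, and \(v\) is an admissible function with the same number of zeros and the same nodal masses as \(u\). Let \(R\) be the increasing bijection of \(\Sigma\) defined by
\[
 \int_{\inf \Sigma}^{R (r)} \abs{v (t)}^q t^{N - 1} \dif t = \int_{\inf \Sigma}^{r} \abs{u (t)}^q t^{N - 1} \dif t .
\]
It maps the zeros of \(u\) to those of \(v\). Away from these points it is of class \(C^2\) and
\begin{equation}
\label{eqJacobian}
 \abs{v (R)}^q R^{N - 1} R' = \abs{u}^q r^{N - 1}.
\end{equation}

\begin{lemma}
\label{lemmaTransport}
The derivative \(R'\) has finite positive one-sided limits at the zeros of \(u\) and, if \(N \ge 2\), at \(0\). It tends to \(1\) at infinity. In particular \(R'\) and \(1/R'\) are bounded.
\end{lemma}

\begin{proof}
On each side of a zero \(r_j\), the functions \(u\) and \(v\) vanish linearly. By the definition of \(R\), the ratio \(\abs{R (r) - R (r_j)}^{q + 1} / \abs{r - r_j}^{q + 1}\) has therefore a finite positive one-sided limit, and by \eqref{eqJacobian} so does \(R'\). At \(0\) we argue in the same way with \(R (r)^N/r^N\). By l'Hospital's rule,
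\[
 \abs{u (r)}^q r^{N - 1} \Big/ \int_r^\infty \abs{u (t)}^q t^{N - 1} \dif t \to q \qquad \text{as \(r \to \infty\)}.
\]
The same holds for \(v\), and \(R' (r)\) is the ratio of these two quotients, taken at \(r\) and at \(R (r)\). The limit at \(-\infty\) is similar.
\end{proof}

We now pass to the variable \(s = r^\sigma/\sigma \in \Sigma\), which is \(r\) itself in case (L), and we set
\[
 w (s) = (\sigma s)^\gamma u (r), \qquad \tilde{w} (s) = (\sigma s)^\gamma v (r), \qquad
 \gamma = \frac{N - \sigma}{q \sigma} = \frac{N - 2 + \sigma}{2 \sigma},
\]
and
\[
 G (s) = (\sigma s)^\kappa + \frac{L}{s^2}, \qquad \kappa = \frac{2}{\sigma} - 2, \qquad
 L = \gamma (\gamma - 1) = \frac{(N - 2)^2 - \sigma^2}{4 \sigma^2}.
\]
If \(N = 1\), then \(\gamma = L = 0\), and the terms containing these factors are absent. If \(N = 2\), then \(\gamma = \frac{1}{2}\) and \(L = -\frac{1}{4}\). If \(N \ge 3\), then \(\gamma \ge 1\) and \(L \ge 0\), with \(L = 0\) in case (L). A direct computation gives \(\abs{v}^q r^{N - 1} \dif r = \abs{\tilde{w}}^q \dif s\) and
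\begin{equation}
\label{eqLiouville}
 \bigl(\abs{v'}^2 + v^2\bigr) r^{N - 1} \dif r
 = \Bigl(\abs{\tilde{w}'}^2 + G \tilde{w}^2 - \bigl(\gamma \tilde{w}^2/s\bigr)'\Bigr) \dif s .
\end{equation}
The equation \eqref{eqC} becomes
\[
 - w'' + G w = U \abs{w}^{p - 2} w, \qquad \text{where } U (s) = V (r) \, r^{(N - \sigma)(1 - p/q)},
\]
and \(U \abs{w}^p \dif s = V \abs{u}^p r^{N - 1} \dif r\). The function
\[
 P = \abs{w'}^2 - G w^2 + 2 \beta U \abs{w}^p
\]
decays exponentially with respect to \(r\) and satisfies
\begin{equation}
\label{eqStress}
 P' = - G' w^2 + \frac{2}{p} U' \abs{w}^p + 2 \Bigl(\frac{1}{q} - \frac{1}{p}\Bigr) \bigl(U \abs{w}^p\bigr)' .
\end{equation}

In the new variable the transport map is \(T (s) = R (r)^\sigma/\sigma\). Since \(T' = R' (R/r)^{\sigma - 1}\), the conclusions of lemma~\ref{lemmaTransport} hold for \(T\). The relation \eqref{eqJacobian} becomes
\begin{equation}
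\label{eqJacobianT}
 \abs{\tilde{w} (T)} = \abs{w} \, (T')^{-\beta}.
\end{equation}
We finally define
\[
 y = (T')^{-\theta} \qquad \text{and} \qquad
 \cR (v) = \frac{4 \beta^2}{\theta^2} \int_\Sigma w^2 \, \abs{(\sqrt{y})'}^2 \dif s,
\]
the derivative being taken away from the zeros of \(w\). The purpose of this section is to prove the following inequality.

\begin{proposition}[Comparison with a solution]
\label{propositionComparison}
If \(u \in \cH \setminus \{0\}\) is a solution and if \(v\) is admissible, with the same number of zeros and the same nodal masses as \(u\), then
\[
 \cA (v) \ge \cA (u) + \frac{\omega}{2} \cR (v).
\]
\end{proposition}

\subsection{Transport of the Sobolev norm}

The variable \(y\) is chosen so that, apart from \(\cR (v)\), the Dirichlet integral is linear in \(y\).

\begin{lemma}
\label{lemmaNorm}
If \(N \ne 2\), then
\begin{equation}
\label{eqNorm}
 \frac{\norm{v}^2}{\omega} = \cR (v) + \int_\Sigma \frac{1}{\theta} \bigl(P + b G w^2\bigr) y + G (T) w^2 y^{-b/\theta} \dif s .
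\end{equation}
If \(N = 2\), then, with \(P_0 (s) = \int_s^\infty w (t)^2/(2 t^3) \dif t\),
\begin{equation}
\label{eqNormPlane}
 \frac{\norm{v}^2}{\omega} \ge \cR (v) + \int_0^\infty \frac{1}{2} (P - P_0) \, y + w^2 \dif s,
\end{equation}
with equality when \(v = u\).
\end{lemma}

\begin{proof}
Let \(f = \sqrt{y}\) and \(\lambda = 2 \beta/\theta\), so that \((T')^{-\beta} = f^\lambda\) and \(1 - \lambda = 1/\theta\). On each nodal interval, \eqref{eqJacobianT} gives
\[
\begin{split}
 \abs{\tilde{w}' (T)}^2 T' = (w' f + \lambda w f')^2
 &= \lambda^2 w^2 \abs{f'}^2 + \frac{1}{\theta} \bigl(\abs{w'}^2 - 2 \beta w w''\bigr) y + (\lambda w w' y)'\\
 &= \lambda^2 w^2 \abs{f'}^2 + \frac{1}{\theta} \bigl(P + b G w^2\bigr) y + (\lambda w w' y)',
\end{split}
\]
and \(\tilde{w} (T)^2 T' = w^2 y^{-b/\theta}\). We insert this in \eqref{eqLiouville} and integrate. As \(y\) is bounded, the exact derivatives contribute nothing at the zeros of \(w\) or at infinity. This proves \eqref{eqNorm} for \(N = 1\). For \(N \ge 2\), integration over \((\varepsilon, \infty)\) leaves the boundary term
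\[
 B_\varepsilon = \gamma \frac{\tilde{w} (T (\varepsilon))^2}{T (\varepsilon)} - \lambda (w w' y) (\varepsilon) = O (\varepsilon^{2 \gamma - 1}).
\]
If \(N \ge 3\), then \(\gamma \ge 1\), the functions \(P\), \(G w^2\) and \(G (T) w^2\) are bounded near \(0\), and \eqref{eqNorm} follows.

Let \(N = 2\). Then \(\theta = 2\), \(b = 0\), \(\gamma = \lambda = \frac{1}{2}\) and \(G (T) = 1 - 1/(4 T^2)\). By \eqref{eqJacobian}, \(v (0)^2 = u (0)^2 y (0)\), and thus \(B_\varepsilon \to u (0)^2 y (0)/4\). Since \(P_0' = - G' w^2\), the identity \eqref{eqStress} shows that \((P - P_0)'\), and hence \(P - P_0\), is bounded near \(0\). Jensen's inequality gives \(T (t)^{-2} \le t^{-3} \int_0^t y\). Therefore, by Fubini's theorem,
\[
 \int_\varepsilon^\infty \frac{P_0 y}{2} - \frac{w^2}{4 T^2} \dif s
 \ge \int_\varepsilon^\infty \frac{w (t)^2}{4 t^3} \Bigl(\int_\varepsilon^t y - \int_0^t y\Bigr) \dif t
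 = - \frac{P_0 (\varepsilon)}{2} \int_0^\varepsilon y .
\]
Since \(\varepsilon P_0 (\varepsilon) \to u (0)^2/2\), the right-hand side tends to \(- u (0)^2 y (0)/4\) and cancels the limit of \(B_\varepsilon\). This proves \eqref{eqNormPlane}. When \(v = u\), Jensen's inequality is an equality.
\end{proof}

\subsection{Comparison in low dimensions}

In case (L) the nonlocal term is a concave function of \(y\).

\begin{proof}[Proof of proposition~\ref{propositionComparison} in case \textup{(L)}]
Here \(s = r\) and \(T = R\). We put \(\hat{P} = P - P_0\) if \(N = 2\), and \(\hat{P} = P\) otherwise, in which case \(G = 1\). We define
\[
 X (r) = - \frac{1}{\theta} \int_0^r (y - 1).
\]
By lemma~\ref{lemmaNorm}, applied to \(v\) and to \(u\), and by the inequality \(y^{-b/\theta} \ge 1 - \frac{b}{\theta} (y - 1)\),
\[
 \frac{\norm{v}^2 - \norm{u}^2}{\omega} - \cR (v) \ge \frac{1}{\theta} \int_\Sigma \hat{P} (y - 1) = - \int_\Sigma \hat{P} X'.
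\]
We integrate by parts. When \(N \ge 2\) there is no boundary term at \(0\), because \(X (0) = 0\) and \(\hat{P}\) is bounded. By \eqref{eqStress} we obtain
\begin{equation}
\label{eqNormL}
 \frac{\norm{v}^2 - \norm{u}^2}{\omega} - \cR (v) \ge \frac{2}{p} \int_\Sigma \Bigl(X U' + \Bigl(1 - \frac{p}{q}\Bigr) U X'\Bigr) \abs{w}^p .
\end{equation}

Let \(\Phi (x) = R (\abs{x}) x/\abs{x}\) and \(\mathbf{X} (x) = X (\abs{x}) x/\abs{x}\) if \(N \ge 2\), and let \(\Phi = R\) and \(\mathbf{X} = X\) if \(N = 1\). The Jacobian of \(\Phi\) is \(J = R' (R/r)^{N - 1}\). By \eqref{eqJacobian},
\[
 \cD (v) = \iint E_{x, x'} (y) \, \abs{u (x)}^p \abs{u (x')}^p \dif x \dif x',
\]
where
\[
 E_{x, x'} (y) = I_\alpha \bigl(\Phi (x) - \Phi (x')\bigr) \bigl(J (x) J (x')\bigr)^{1 - p/q}.
\]
Through the relation \(R (r) - R (0) = \int_0^r y^{-1/\theta}\), we regard \(E_{x, x'}\) as a function on the convex cone of the functions \(y\) that are bounded above and below by positive constants.

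\begin{claim}
For \(x \ne x'\), both different from \(0\), the function \(E_{x, x'}\) is concave.
\end{claim}

\begin{proofclaim}
Say that \(H\) \emph{has degree} \(d \in \{1, 2, \dotsc\}\) if
\[
 H (y) = \int \prod_{i = 1}^d y (t_i)^{-1/\theta} \dif \pi (t_1, \dotsc, t_d)
\]
for some nonzero finite positive measure \(\pi\). Then \(H^{-\theta/d}\) is concave. Indeed, the geometric mean \(g = \prod_i y (t_i)^{1/d}\) is concave in \(y\), and \((\int g^{-d/\theta} \dif \pi)^{-\theta/d}\) is a nondecreasing concave function of \(g\) by the reverse Minkowski inequality.

Now \(J (x)\) has degree \(N\), and \(\abs{\Phi (x) - \Phi (x')}^2\) has degree \(2\). The latter is clear for \(N = 1\). For \(N \ge 2\) it follows from
\[
 \abs{\Phi (x) - \Phi (x')}^2 = \bigl(R (\abs{x}) - R (\abs{x'})\bigr)^2 + 2 \Bigl(1 - \frac{x \cdot x'}{\abs{x} \abs{x'}}\Bigr) R (\abs{x}) R (\abs{x'}).
\]
Thus \(E_{x, x'}\) is a product of three positive concave functions raised to the nonnegative powers \(\mu/\theta\), \(N (p/q - 1)/\theta\) and \(N (p/q - 1)/\theta\). The sum of these powers is at most \(1\) by \eqref{eqDegreeL}, so the product is concave.
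\end{proofclaim}

The derivative of \(\Phi\) at \(y = 1\) in the direction \(y - 1\) is the Lipschitz vector field \(\mathbf{X}\). The claim gives therefore
\begin{multline*}
 E_{x, x'} (y) - I_\alpha (x - x') \le \nabla I_\alpha (x - x') \cdot \bigl(\mathbf{X} (x) - \mathbf{X} (x')\bigr)\\
 + \Bigl(1 - \frac{p}{q}\Bigr) I_\alpha (x - x') \bigl(\Div \mathbf{X} (x) + \Div \mathbf{X} (x')\bigr).
\end{multline*}
The right-hand side is bounded in absolute value by a multiple of \(I_\alpha (x - x')\). Integrating against \(\abs{u (x)}^p \abs{u (x')}^p\), we get
\begin{equation}
\label{eqRieszL}
\begin{split}
 \cD (v) - \cD (u)
 &\le 2 \int_{\R^N} \Bigl(\mathbf{X} \cdot \nabla V + \Bigl(1 - \frac{p}{q}\Bigr) V \Div \mathbf{X}\Bigr) \abs{u}^p\\
 &= 2 \omega \int_\Sigma \Bigl(X U' + \Bigl(1 - \frac{p}{q}\Bigr) U X'\Bigr) \abs{w}^p .
\end{split}
\end{equation}
To justify the term containing \(\nabla V\), we replace \(I_\alpha\) by \(I_\alpha^\delta (x) = A_\alpha (\abs{x}^2 + \delta^2)^{-\mu/2}\), use the oddness of \(\nabla I_\alpha^\delta\), and let \(\delta \to 0\) by dominated convergence; note that \(I_\alpha^\delta \ast \nabla \abs{u}^p\) converges boundedly to \(\nabla V\). The conclusion follows from \eqref{eqNormL} and \eqref{eqRieszL}.
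\end{proof}

\subsection{Comparison for superharmonic potentials}

In case (H) we use, besides \(y\), the variable \((T/s)^{-\theta}\). The two variables are related by a differential inequality, which we can exploit once we know that \(P \ge 0\).

We begin with the radial kernel. Let \(\tau = \sigma \theta\), and let \(K (r, t)\) be the average of \(I_\alpha (x - x')\) over the sphere \(\abs{x'} = t\), for \(\abs{x} = r\).

\begin{lemma}
\label{lemmaKernel}
In case \textup{(H)}, the function \(\hat{K} (\xi, \eta) = K (\xi^{-1/\tau}, \eta^{-1/\tau})\) is concave on \((0, \infty)^2\). Moreover \(0 \le - r V' (r) \le \mu V (r)\), and \(r \mapsto - r^{\mu + 1} V' (r)\) is nondecreasing.
\end{lemma}

\begin{proof}
We have \(V (r) = \int_{\R^N} K (r, \abs{x}) \abs{u (x)}^p \dif x\), so it suffices to prove the last two properties for \(K (\cdot, t)\). If \(\alpha = 2\), then \(K (r, t) = A_2 \max (r, t)^{-\mu}\) and \(\hat{K} (\xi, \eta) = A_2 \min (\xi, \eta)^{\mu/\tau}\), and everything follows from \(\mu \le \tau\).

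Let \(\alpha > 2\). Since \(\mu + 1 < N - 1\), the function \(K\) is of class \(C^1\) on \((0, \infty)^2\). It is smooth off the diagonal. As \(-\Delta I_\alpha = I_{\alpha - 2}\), the divergence theorem gives
\[
 \partial_t K (r, t) = - \frac{1}{\omega t^{N - 1}} \bigl(I_{\alpha - 2} \ast \chi_{B_t}\bigr) (r).
\]
The convolution of two radially nonincreasing functions is radially nonincreasing. Hence \(\partial_t K \le 0\) and \(\partial_r \partial_t K \ge 0\), and by symmetry \(\partial_r K \le 0\). Since \(K\) is homogeneous of degree \(-\mu\), Euler's identities yield
\[
 - r \partial_r K = \mu K + t \partial_t K \le \mu K
 \qquad\text{and}\qquad
 \partial_r \bigl(- r^{\mu + 1} \partial_r K\bigr) = r^\mu t \, \partial_r \partial_t K \ge 0 .
\]
The function \(\hat{K}\) is homogeneous of degree \(\mu/\tau \le 1\), and its derivatives \(\hat{K}_\xi\), \(\hat{K}_\eta\) and \(\hat{K}_{\xi \eta}\) are nonnegative. Off the diagonal, by Euler's identities again, its Hessian evaluated on the vector \((\xi a, \eta a')\) equals
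\[
 \Bigl(\frac{\mu}{\tau} - 1\Bigr) \bigl(\xi \hat{K}_\xi a^2 + \eta \hat{K}_\eta a'^2\bigr) - \xi \eta \hat{K}_{\xi \eta} (a - a')^2 \le 0 .
\]
Being of class \(C^1\), the function \(\hat{K}\) is concave on the whole quadrant.
\end{proof}

\begin{lemma}
\label{lemmaStress}
In case \textup{(H)}, we have \(P \ge 0\) on \((0, \infty)\).
\end{lemma}

\begin{proof}
As \(s \to 0\), \(P\) tends to \(0\) if \(\gamma > 1\) and to a positive limit if \(\gamma = 1\). It tends to \(0\) at infinity. Let \(m = \mu/\sigma \le 2\). Since \(q = p\), we have \(U (s) = V (r)\), and \eqref{eqStress} reads
\[
 P' = \frac{w^2}{s^3} \bigl(2 L - \kappa a - h\bigr),
\]
where
\[
 a (s) = s^2 (\sigma s)^\kappa, \qquad
 h (s) = g (s) s^{2 - m} \abs{w}^{p - 2}, \qquad g (s) = - \frac{2}{p} s^{m + 1} U' (s).
\]
By lemma~\ref{lemmaKernel}, \(g\) is nonnegative and nondecreasing, and \(- s U' \le m U\). If \(p = 2\), then \(\kappa = 0\) and \(h\) is nondecreasing. So \(P'\) can only change sign from positive to negative, and \(P \ge 0\).

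Let now \(p > 2\), so that \(\kappa > 0\). Suppose that \(P\) achieves a negative minimum at \(s_0\). As \(P = \abs{w'}^2\) at the zeros of \(w\), we have \(w (s_0) \ne 0\). Hence, at the point \(s_0\),
\[
 h = 2 L - \kappa a \in [0, 2L].
\]
With \(\zeta = s w'/w\), the inequality \(P (s_0) < 0\) gives
\[
 \zeta^2 + \frac{h}{m} \le \zeta^2 + \frac{2}{p} s^2 U \abs{w}^{p - 2} < L + a = \frac{h}{2} + \frac{\kappa + 2}{2} a,
\]
that is, \((\kappa + 2) a > 2 \zeta^2 + (2 - m) h/m\). Consider the function
\[
 \psi (s) = \kappa a (s) + g (s_0) s^{2 - m} \abs{w (s)}^{p - 2}.
\]
We have \(\psi (s_0) = 2L\), and \(\psi \le \kappa a + h\) on \([s_0, \infty)\). Using \(1 + \kappa/m \ge 1 + \kappa/2 = 1/\sigma\), we find at \(s_0\)
\[
\begin{split}
 s \psi' &= \kappa (\kappa + 2) a + (2 - m) h + (p - 2) \zeta h\\
 &> 2 \kappa \zeta^2 + (p - 2) \zeta h + \frac{2 - m}{\sigma} h
 \ge h \Bigl(\frac{2 - m}{\sigma} - \frac{(p - 2)^2 L}{4 \kappa}\Bigr).
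\end{split}
\]
Since \(\sigma \kappa = 2 (N - 1)(p - 2)/(p + 2)\) and \(4 \sigma^2 L \le (N - 2)^2\), the last expression is nonnegative provided that
\begin{equation}
\label{eqNumerical}
 32 (N - 1)(2 - m) \ge (N - 2)^2 (p - 2)(p + 2).
\end{equation}
Then \(\psi' (s_0) > 0\), so \(P' < 0\) immediately to the right of \(s_0\). This contradicts the minimality of \(P (s_0)\).

It remains to check \eqref{eqNumerical}. Under \eqref{eqRangeA} we have \(p \le 3\) and
\[
 2 - m \ge 2 \sigma - \mu \ge N (p - 2) - \frac{2 (N - 1)(p - 2)}{p + 2} \ge \frac{N (p - 2)}{2},
\]
and \eqref{eqNumerical} follows from \(16 N (N - 1) \ge 5 (N - 2)^2\). Under \eqref{eqRangeB} we have \(2 - m \ge 2 - \theta = (p - 2)/p\) and \(p (N - 2) < 2 N\), so that
\[
 (N - 2)^2 p (p + 2) < 8 N (N - 1) \le 32 (N - 1). \qedhere
\]
\end{proof}

\begin{proof}[Proof of proposition~\ref{propositionComparison} in case \textup{(H)}]
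Let \(z = (T/s)^{-\theta} = (R/r)^{-\tau}\). This function is bounded above and below by positive constants. We have
\[
 G (T) = (\sigma s)^\kappa z^{-\kappa/\theta} + L s^{-2} z^{2/\theta}.
\]
The functions \(z^{-\kappa/\theta} y^{-b/\theta}\) and \(z^{2/\theta} y^{-b/\theta}\) are convex in \((y, z)\); for the second one this is because \(2/\theta = 1 + b/\theta\). Since \(L \ge 0\), their tangent planes at \((1, 1)\) give
\[
 G (T) y^{-b/\theta} \ge G - \frac{1}{\theta} s G' (z - 1) - \frac{b}{\theta} G (y - 1).
\]
By \eqref{eqNorm}, applied to \(v\) and to \(u\),
\[
 \frac{\norm{v}^2 - \norm{u}^2}{\omega} - \cR (v) \ge \frac{1}{\theta} \int_0^\infty P (y - 1) - s G' w^2 (z - 1) \dif s .
\]
The weighted arithmetic--geometric mean inequality shows that
\[
 (s z)' = (1 + \theta) z - \theta z^{1 + 1/\theta} y^{-1/\theta} \le y .
\]
Since \(P \ge 0\) by lemma~\ref{lemmaStress}, and since \(s P\) vanishes at \(0\) and at infinity,
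\[
 \int_0^\infty P (y - 1) \ge \int_0^\infty P \, \bigl(s (z - 1)\bigr)' = - \int_0^\infty s P' (z - 1).
\]
Using \eqref{eqStress} and \(s U' (s) = r V' (r)/\sigma\), we arrive at
\begin{equation}
\label{eqNormH}
 \norm{v}^2 - \norm{u}^2 - \omega \cR (v) \ge - \frac{2}{p \tau} \int_{\R^N} r V' (z - 1) \abs{u}^p .
\end{equation}

On the other hand, since \(q = p\), we have by \eqref{eqJacobian}
\[
 \cD (v) = \iint K \bigl(R (\abs{x}), R (\abs{x'})\bigr) \abs{u (x)}^p \abs{u (x')}^p \dif x \dif x'.
\]
As \(R^{-\tau} = r^{-\tau} z\), the concavity of \(\hat{K}\) gives, for \(r \ne t\),
\[
 K \bigl(R (r), R (t)\bigr) \le K (r, t) - \frac{z (r) - 1}{\tau} \, r \partial_r K (r, t) - \frac{z (t) - 1}{\tau} \, t \partial_t K (r, t).
\]
Therefore
\[
 \cD (v) - \cD (u) \le - \frac{2}{\tau} \int_{\R^N} r V' (z - 1) \abs{u}^p ,
\]
and we conclude by \eqref{eqNormH}.
\end{proof}

\section{Uniqueness and nondegeneracy}

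\subsection{Uniqueness}

We combine proposition~\ref{propositionComparison} with the concavity of the action with respect to the amplitudes.

\begin{proposition}[Uniqueness]
\label{propositionUniqueness}
If \(u, v \in \cH \setminus \{0\}\) are solutions with the same number of zeros, then \(v = \pm u\), up to a translation when \(N = 1\).
\end{proposition}

\begin{proof}
We may assume that \(\cA (v) \le \cA (u)\). Let \(k\) be the number of zeros. For \(t \in (0, \infty)^{k + 1}\), we have
\[
 \cA \Bigl(\sum_{j = 0}^k t_j^{1/p} v^{(j)}\Bigr)
 = \sum_{j = 0}^k \frac{t_j^{2/p}}{2} \norm{v^{(j)}}^2 - \frac{1}{2p} \int_{\R^N} \Bigl(\sum_{j = 0}^k t_j \, I_{\alpha/2} \ast \abs{v^{(j)}}^p\Bigr)^2 .
\]
This is a strictly concave function of \(t\), because \(p \ge 2\) and the Riesz energy is positive definite \cite[theorem 9.8]{LiebLoss}. As \(v\) is a solution, \((1, \dotsc, 1)\) is a critical point, hence the unique maximum point.

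We choose \(t\) so that the admissible function \(\bar{v} = \sum_j t_j^{1/p} v^{(j)}\) has the same nodal masses as \(u\). By proposition~\ref{propositionComparison},
\[
 \cA (u) + \frac{\omega}{2} \cR (\bar{v}) \le \cA (\bar{v}) \le \cA (v) \le \cA (u).
\]
It follows that \(\bar{v} = v\) and that \(\cR (v) = 0\), so \(T'\) is constant on each nodal interval. At a zero of \(w\), the relation \eqref{eqJacobianT} gives \(\abs{\tilde{w}' (T)} (T')^{1 + \beta} = \abs{w'}\) on both sides. Since \(w\) and \(\tilde{w}\) are of class \(C^1\) with simple zeros, \(T'\) has no jump. Its limit at infinity is \(1\), so \(T' = 1\) on \(\Sigma\). Hence \(T\) is the identity if \(N \ge 2\) and a translation if \(N = 1\), and \(\abs{\tilde{w} (T)} = \abs{w}\). The zeros being simple, the conclusion follows.
\end{proof}

\subsection{Morse index and kernel}

The functional \(\cA\) is of class \(C^2\) since \(p \ge 2\). At a solution \(u\), its second derivative is the quadratic form \(Q\) of the operator
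\[
 \mathcal{L} \varphi = -\Delta \varphi + \varphi - (p - 1) V \abs{u}^{p - 2} \varphi - p \bigl(I_\alpha \ast (\abs{u}^{p - 2} u \varphi)\bigr) \abs{u}^{p - 2} u .
\]

\begin{proposition}[Nondegeneracy]
\label{propositionMorse}
If \(u \in \cH \setminus \{0\}\) is a solution with \(k\) zeros, then \(Q\) has Morse index \(k + 1\) on \(\cH\). Its kernel in \(\cH\) is \(\R u'\) if \(N = 1\) and \(\{0\}\) if \(N \ge 2\).
\end{proposition}

\begin{proof}
\setcounter{claim}{0}
We write \(\cH = \cH_- \oplus \cH_0\), where \(\cH_-\) is spanned by \(u^{(0)}, \dotsc, u^{(k)}\) and
\[
 \cH_0 = \Bigl\{\varphi \in \cH : \int_{\R^N} \abs{u}^{q - 2} u^{(j)} \varphi = 0 \text{ for } j = 0, \dotsc, k\Bigr\}.
\]
Since \(\norm{u^{(j)}}^2 = \int_{\R^N} V \abs{u^{(j)}}^p\), we have
\[
 Q \Bigl(\sum_j c_j u^{(j)}\Bigr) = - (p - 2) \sum_j c_j^2 \norm{u^{(j)}}^2 - p \int_{\R^N} \Bigl(\sum_j c_j \, I_{\alpha/2} \ast \abs{u^{(j)}}^p\Bigr)^2,
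\]
so \(Q\) is negative definite on \(\cH_-\). Given \(\varphi \in \cH_0\), we set \(\phi (s) = (\sigma s)^\gamma \varphi (r)\) and, away from the zeros of \(w\),
\[
 X (s) = - \frac{q}{\abs{w (s)}^q} \int_{\inf \Sigma}^s \abs{w}^{q - 2} w \phi ,
\]
so that
\begin{equation}
\label{eqDisplacement}
 \phi = - (X w' + \beta X' w).
\end{equation}

\begin{claim}
\label{claimSecond}
For every \(\varphi \in \cH_0\) and every compact interval \(S \subset \Sigma\) on which \(w\) does not vanish,
\[
 Q (\varphi) \ge \omega \beta^2 \int_S w^2 \abs{X''}^2 .
\]
\end{claim}

\begin{proofclaim}
Both sides are continuous on \(\cH_0\). As \(\cH_0\) is closed and has finite codimension, we may assume that \(\varphi \in \cH_0 \cap C^\infty_c (\R^N)\). For small \(\varepsilon\), the function \(u_\varepsilon = u + \varepsilon \varphi\) is admissible and has \(k\) zeros, at distance \(O (\varepsilon)\) from those of \(u\). Since \(\varphi \in \cH_0\), its nodal masses differ from those of \(u\) by \(O (\varepsilon^2)\). There are thus numbers \(c_j (\varepsilon) = 1 + O (\varepsilon^2)\) such that \(v_\varepsilon = \sum_j c_j (\varepsilon) u_\varepsilon^{(j)}\) has the same nodal masses as \(u\). We have \(v_\varepsilon = u + \varepsilon \varphi + O (\varepsilon^2)\) in \(\cH\), so proposition~\ref{propositionComparison} gives
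\[
 \omega \cR (v_\varepsilon) \le 2 \bigl(\cA (v_\varepsilon) - \cA (u)\bigr) = \varepsilon^2 Q (\varphi) + o (\varepsilon^2).
\]
Let \(T_\varepsilon\) be the corresponding transport map. Expanding the identity that defines it, and then \eqref{eqJacobianT}, we find that \(T_\varepsilon = s + \varepsilon X + o (\varepsilon)\) and \(T_\varepsilon' = 1 + \varepsilon X' + o (\varepsilon)\), uniformly on \(S\). Hence \((\sqrt{y_\varepsilon} - 1)/\varepsilon \to - \theta X'/2\) uniformly on \(S\). The claim follows from the lower semicontinuity of \(f \mapsto \int_S w^2 \abs{f'}^2\).
\end{proofclaim}

Thus \(Q \ge 0\) on \(\cH_0\), and the Morse index is \(k + 1\).

Let now \(\varphi = \varphi_- + \varphi_0 \in \cH_- \oplus \cH_0\) belong to the kernel. Then \(0 \le Q (\varphi_0) = Q (\varphi - \varphi_-) = Q (\varphi_-)\), so \(\varphi_- = 0\). By claim~\ref{claimSecond}, \(X\) is affine on each nodal interval. The equation \(\mathcal{L} \varphi = 0\) and the usual bootstrap show that \(\varphi \in C^1 (\R^N)\). At a zero of \(w\), the identity \eqref{eqDisplacement} gives on both sides
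\[
 \phi = - X w' \qquad \text{and} \qquad \phi' = - (1 + \beta) X' w' - X w''.
\]
Therefore neither \(X\) nor \(X'\) has a jump, and \(X (s) = c_0 + c_1 s\) on \(\Sigma\). If \(N \ge 2\), then \(\phi = O (s^\gamma)\) near \(0\) whereas \(w'\) is of exact order \(s^{\gamma - 1}\), so \(c_0 = 0\). In the original variable we obtain
\[
 \varphi = - c_0 u' - \frac{c_1}{\sigma} \Bigl(x \cdot \nabla u + \frac{N}{q} u\Bigr).
\]
If \(N = 1\), then \(\mathcal{L} u' = 0\) by translation invariance. Differentiating the equation under dilations and using \(\mathcal{L} u = - 2 (p - 1) V \abs{u}^{p - 2} u\), we get
\[
 \mathcal{L} \Bigl(x \cdot \nabla u + \frac{N}{q} u\Bigr) = \Bigl(- 2 + \Bigl(\alpha + 2 - \frac{2 N (p - 1)}{q}\Bigr) V \abs{u}^{p - 2}\Bigr) u .
\]
This function is not identically zero, because \(V \abs{u}^{p - 2}\) vanishes at infinity. Hence \(c_1 = 0\).
\end{proof}

\section{Existence and classification}

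\subsection{Maximizing an eigenvalue}

Let \(\ell = N p/(N + \alpha)\) and \(\ell' = \ell/(\ell - 1)\). By \eqref{eqSubcritical}, the exponent \(2 \ell\) is larger than \(2\) and is Sobolev-subcritical. Let \(\cW\) be the set of the nonnegative radial functions \(W \in L^{\ell'} (\R^N)\), even if \(N = 1\), such that
\[
 \int_{\R^N} W \psi^2 \le \cD (\psi)^{1/p} \qquad \text{for every \(\psi \in L^{2 \ell} (\R^N)\)}.
\]
This set is convex and closed. It is bounded by the Hardy--Littlewood--Sobolev inequality, hence weakly compact. If \(\varphi \in L^{2 \ell} (\R^N) \setminus \{0\}\) and \(\abs{\varphi}\) is radial, then
\[
 W_\varphi = \cD (\varphi)^{1/p - 1} \bigl(I_\alpha \ast \abs{\varphi}^p\bigr) \abs{\varphi}^{p - 2}
\]
belongs to \(\cW\). Indeed, by the H\"older inequality and by the Cauchy--Schwarz inequality for the Riesz energy,
\[
 \int_{\R^N} \bigl(I_\alpha \ast \abs{\varphi}^p\bigr) \abs{\varphi}^{p - 2} \psi^2 \le \cD (\varphi)^{1 - 2/p} \bigl(\cD (\varphi) \cD (\psi)\bigr)^{1/p}.
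\]

Let \(Y = \cH\) or, if \(N = 1\), \(Y = H^1_0 (-n, n)\). For \(W \in \cW\), the form \(\varphi \mapsto \int W \varphi^2\) is compact on \(Y\). We denote its eigenvalues with respect to \(\norm{\cdot}^2\) by \(\nu_0 (W; Y) \ge \nu_1 (W; Y) \ge \dotsb\). If the form is not zero, then by Sturm--Liouville theory they are all positive and simple, and the eigenfunction of \(\nu_k\) has exactly \(k\) interior zeros. The classical proof applies on unbounded intervals too. The Wronskian of two eigenfunctions with the same eigenvalue is constant and integrable, hence zero; Courant's argument gives at most \(k\) zeros; and Sturm's comparison theorem gives at least \(k\). We set
\[
 \Lambda_k (Y) = \sup_{W \in \cW} \nu_k (W; Y) \in (0, \infty).
\]

\begin{lemma}
\label{lemmaEigenvalue}
Let \(Y = \cH\) if \(N \ge 2\), and \(Y = H^1_0 (-n, n)\) if \(N = 1\). For every \(k \in \N\), the restriction of \(\cA\) to \(Y\) has a critical point \(u\) with exactly \(k\) interior zeros such that \(\norm{u}^2 = \cD (u) = \Lambda_k (Y)^{-p/(p - 1)}\). If \(N = 1\), then \(u\) is even or odd.
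\end{lemma}

\begin{proof}
The embedding \(Y \subset L^{2 \ell} (\R^N)\) is compact. Hence \(\nu_k (\cdot\,; Y)\) is weakly sequentially continuous, and it achieves its maximum at some \(W \in \cW\). Let \(u\) be a corresponding eigenfunction, normalized by \(\cD (u)^{1/p - 1} = \Lambda_k (Y)\). If \(N = 1\), it is even or odd by simplicity. So \(W + t (W_u - W) \in \cW\) for \(t \in [0, 1]\). Differentiating the simple eigenvalue at \(t = 0\), we obtain
\[
 \int_{\R^N} W u^2 \ge \int_{\R^N} W_u u^2 = \cD (u)^{1/p}.
\]
By the definition of \(\cW\), the function \(u\) thus minimizes \(\psi \mapsto \cD (\psi)^{1/p} - \int W \psi^2\) on \(L^{2 \ell} (\R^N)\). Therefore
\[
 W u = W_u u = \Lambda_k (Y) \bigl(I_\alpha \ast \abs{u}^p\bigr) \abs{u}^{p - 2} u,
\]
and the eigenvalue equation is the Euler--Lagrange equation of \(\cA\) on \(Y\). Testing it against \(u\) gives \(\norm{u}^2 = \cD (u)\).
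\end{proof}

\subsection{Compactness on the line}

When \(N = 1\) we let the interval grow. The nodal components stay together because their attraction decays like a power of the distance, whereas their repulsion decays exponentially.

\begin{proposition}[Existence]
\label{propositionExistence}
For every \(k \in \N\) there exists a solution \(u_k \in \cH\) with exactly \(k\) zeros such that \(\norm{u_k}^2 = \cD (u_k) = \Lambda_k (\cH)^{-p/(p - 1)}\). If \(N = 1\), then \(u_k (-x) = (-1)^k u_k (x)\).
\end{proposition}

\begin{proof}
For \(N \ge 2\) this follows from lemma~\ref{lemmaEigenvalue} and the principle of symmetric criticality.

Let \(N = 1\), and let \(v_n \in H^1_0 (-n, n)\) be given by lemma~\ref{lemmaEigenvalue} and extended by \(0\). By the max--min formula for the eigenvalues and by density, \(\Lambda_k (H^1_0 (-n, n))\) increases to \(\Lambda_k (\cH)\). Thus \((v_n)\) is bounded in \(H^1 (\R)\). Hence \(\rho_n = \abs{v_n}^p\) is bounded in \(L^1 \cap L^\infty\), the potentials \(V_n = I_\alpha \ast \rho_n\) are uniformly bounded, and so are \(v_n''\) and \(v_n'\) on \((-n, n)\). Define
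\[
 E_n = \bigl\{x \in (-n, n) : V_n (x) \abs{v_n (x)}^{p - 2} \ge \tfrac{1}{2}\bigr\}.
\]
This set is symmetric, and it contains the maximum points of \(\abs{v_n}\) in each nodal interval.

\setcounter{claim}{0}
\begin{claim}
The sets \(E_n\) are contained in a fixed interval \([-M, M]\).
\end{claim}

\begin{proofclaim}
On \(E_n\), the function \(V_n\) is bounded below by a positive constant. For \(0 < \delta < d\), we have
\[
 V_n (x) \le C \Bigl(\delta^\alpha + \delta^{\alpha - 1} \int_{x - d}^{x + d} \rho_n + d^{\alpha - 1}\Bigr).
\]
So there are \(d > 0\) and \(c > 0\), independent of \(n\), such that
\begin{equation}
\label{eqMassNearby}
 \int_{x - d}^{x + d} \rho_n \ge c \qquad \text{for every \(x \in E_n\)}.
\end{equation}
Consequently \(E_n\) is covered by a bounded number of intervals of length \(4 d\). If the claim fails, then along a subsequence the diameter of \(E_n\) tends to infinity. There are then points \(a_n < b_n\) in \(E_n\) such that \((a_n, b_n) \cap E_n = \emptyset\) and \(g_n = b_n - a_n \to \infty\). At the midpoint \(x_n\) of this interval, the maximum principle and the equation give \(\abs{v_n (x_n)} + \abs{v_n' (x_n)} \le C e^{-g_n/4}\).

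The function \(P_n = \abs{v_n'}^2 - v_n^2 + \frac{2}{p} V_n \rho_n\) satisfies \(P_n' = \frac{2}{p} V_n' \rho_n\) on \((-n, n)\), and its limit at \(n\) is nonnegative. Hence
\[
 \frac{p}{2} P_n (x_n) \ge - \int_{x_n}^\infty V_n' \rho_n \ge \int_{x_n}^\infty \int_{-\infty}^{x_n} \abs{I_\alpha' (x - x')} \rho_n (x') \rho_n (x) \dif x' \dif x .
\]
For the regularized kernel \(I_\alpha^\delta\) the second inequality is an identity, because \((I_\alpha^\delta)'\) is odd, and it passes to the limit by Fatou's lemma. Applying \eqref{eqMassNearby} at \(a_n\) and at \(b_n\), we obtain \((g_n + 2 d)^{\alpha - 2} \le C e^{-g_n/2}\), a contradiction.
\end{proofclaim}

By the claim, the \(k\) interior zeros of \(v_n\) lie in \([-M, M]\), and the maximum principle gives \(\abs{v_n (x)} \le C e^{-\abs{x}/2}\). Along a subsequence, \(v_n\) therefore converges in \(C^1_{\mathrm{loc}} (\R)\) to an even or odd function \(u_k \in H^1 (\R)\), and \(\rho_n \to \abs{u_k}^p\) in \(L^1 \cap L^\infty\). The limit is a solution, and
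\[
 \norm{u_k}^2 = \cD (u_k) = \lim_{n \to \infty} \cD (v_n) = \Lambda_k (\cH)^{-p/(p - 1)} > 0.
\]
Its zeros are simple by lemma~\ref{lemmaSolutions}, so by the convergence in \(C^1_{\mathrm{loc}}\) there are exactly \(k\) of them. Finally, an even function with simple zeros has an even number of zeros, and an odd function has an odd number.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of theorems~\ref{theoremLine}, \ref{theoremRadial} and \ref{theoremMorse}]
Let \(u_k\) be given by proposition~\ref{propositionExistence}. Every nontrivial solution in \(\cH\) has finitely many zeros by lemma~\ref{lemmaSolutions}. By proposition~\ref{propositionUniqueness} it is one of the functions \(\pm u_k\), up to a translation if \(N = 1\). Proposition~\ref{propositionMorse} gives theorem~\ref{theoremMorse}.

It remains to order the actions. We have
\[
 \cA (u_k) = \Bigl(\frac{1}{2} - \frac{1}{2p}\Bigr) \Lambda_k (\cH)^{-p/(p - 1)}.
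\]
For the weight \(W = W_{u_{k + 1}} \in \cW\), the function \(u_{k + 1}\) is an eigenfunction with \(k + 1\) zeros, and its eigenvalue is \(\cD (u_{k + 1})^{1/p - 1} = \Lambda_{k + 1} (\cH)\). Since the eigenvalues are simple,
\[
 \Lambda_{k + 1} (\cH) = \nu_{k + 1} (W; \cH) < \nu_k (W; \cH) \le \Lambda_k (\cH).
\]
Hence \(\cA (u_k) < \cA (u_{k + 1})\).
\end{proof}

\begin{proof}[Proof of theorem~\ref{theoremOdd}]
The level \(c_{\mathrm{nod}}\) is the action of a sign-changing solution, by \cite[theorem 2]{GVS} if \(p > 2\) and by \cite{GMVS} if \(p = 2\). By theorem~\ref{theoremLine}, \(c_{\mathrm{nod}} \ge \cA (u_1)\). Since \(u_1\) is an odd solution, \(\cA (u_1) \ge c_{\mathrm{odd}} \ge c_{\mathrm{nod}}\). The three numbers are thus equal, and theorem~\ref{theoremLine} identifies the solutions at this level.
\end{proof}

\end{document}
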